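\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K(t)}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\fP}{\mathfrak{P}}
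\newcommand{\alt}{{\textstyle\bigwedge^2}}

\begin{document}

\title{Markov processes and the Galois groups of iterated rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Boston used a Markov process to predict how the iterates of a post-critically finite quadratic polynomial factor modulo primes. The prediction can be wrong, but Goksel proved, for certain quadratics over $\Z$, that it is still the cycle data of a group. We define the process for every rational map $f$ over a number field and every choice of types, and show that it always comes from a group containing the Galois group. We then determine which types make the prediction correct. There is a unique minimal choice, and its geometric Galois group is topologically finitely generated and virtually nilpotent. For a monic polynomial not of Chebyshev type, power residue symbols along the critical cycles and a finite amount of further data suffice. Finally, we classify the polynomials for which finitely many types are enough.
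\end{abstract}

\subjclass[2020]{Primary 11R32, 12E05, 20E08, 37P15}
\keywords{Markov process, arboreal Galois representation, iterated monodromy group}
\maketitle

\section{Introduction}

Let $K$ be a number field with algebraic closure $k\subset\mathbb{C}$, let $f\in K(x)$ have degree $d\geq 2$, and write $f^n$ for its $n$th iterate. If $a\in\PP(K)$ is not in the forward orbit of a critical value, its iterated pre-images form a complete $d$-ary rooted tree, the \textbf{pre-image tree} of $a$. Let $T_n$ denote the tree of height $n$, and let $G_n(f,a)\leq\Aut(T_n)$ be the Galois group of $f^n(x)=a$ over $K$. By Chebotarev's theorem, the cycle types in $G_n(f,a)$ govern how this equation factors modulo the primes of $K$.

Jones and Boston \cite{JB} proposed to find these statistics directly when $f$ is a post-critically finite (PCF) quadratic polynomial. They attach to each irreducible factor a \textbf{type}, the list of quadratic characters of its values on the post-critical orbit, and they let the types evolve by a Markov process. For conjugates of $x^2-1$ they found that the prediction is wrong at level $5$, although it is still the cycle data of a subgroup of $\Aut(T_5)$. A version of the process with longer memory was proposed in \cite{GXB}.

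Goksel \cite[Theorems 1.1 and 1.2]{Goksel} proved that such \textbf{Markov groups} exist at every level, for the primes $\equiv 1\pmod 4$, when $f\in\Z[x]$ is an irreducible conjugate of $x^2$ or $x^2-1$, or one of certain conjugates of $x^2-2$. He conjectured that they contain the Galois groups, and later that they exist for all PCF quadratic polynomials over number fields \cite{Goksel2}. Wardell \cite{Wardell} disproved a related group theoretical conjecture. San Mart\'in Mart\'inez \cite{SanMartin} constructed Markov groups containing the Galois groups for PCF cubic polynomials with short critical orbits.

We treat all rational maps, and we ask when the Markov group is \emph{equal} to the Galois group, which was the original purpose of the model. To do so we allow the types to be Frobenius classes in an arbitrary Galois extension $E$ of $K(t)$. We call $E$ a \textbf{system of types}. Jones and Boston's types come from adjoining square roots. Here are the main results; the terms are defined in Section~\ref{sec:process}.

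\begin{theorem}\label{thm:1}
Let $f\in K(x)$ have degree at least $2$, let $E$ be a system of types, and let $a$ be an admissible base point. For every $n\geq1$ there is a group $M_n(E,a)$ with
$$G_n(f,a)\leq M_n(E,a)\leq\Aut(T_n)$$
whose cycle data are the level $n$ cycle data of the Markov model.
\end{theorem}

\begin{theorem}\label{thm:2}
For every $f\in K(x)$ of degree at least $2$ there is a system of types $E_f$ with the following properties.
\begin{enumerate}
\item[(i)] If $E\supseteq E_f$, then for each $n$ we have $M_n(E,a)=G_n(f,a)$ for all admissible $a$ outside a thin set. If $E\not\supseteq E_f$, then for all large $n$ the model gives wrong densities at level $n$, for every admissible $a$.
\item[(ii)] $E_f$ has finitely many branch points, and $\Gal(kE_f/k(t))$ is topologically finitely generated and virtually nilpotent.
\item[(iii)] If $f$ has no periodic critical point, then $E_f/K(t)$ is finite if and only if $f$ is not a Latt\`es map.
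\end{enumerate}
\end{theorem}

For polynomials the answer is explicit. A \textbf{critical cycle} is a periodic orbit containing a critical point. A polynomial is \textbf{of Chebyshev type} if it is conjugate over $k$ to a Chebyshev polynomial or to the negative of one.

\begin{theorem}\label{thm:3}
Let $f\in K[x]$ have degree $d\geq2$.
\begin{enumerate}
\item[(i)] Suppose that $f$ is monic and not of Chebyshev type. Then for some $D\geq 0$, the field $E_f$ is contained in
$$E_D=K\bigl(v,\ \mu_N,\ \sqrt[N]{p-v}\,\bigr),$$
where $v$ runs over $\bigcup_{n\leq D}f^{-n}(t)$, $p$ over the finite points of the critical cycles, and $N$ over the powers of $d!$.
\item[(ii)] $E_f/K(t)$ is infinite if and only if either $f$ is of Chebyshev type, or some iterate has the form $f^n(x)=g(h(x)^r)$, where $g,h\in k[x]$, $r\geq 2$, and $h$ vanishes at a periodic point of $f$.
\end{enumerate}
\end{theorem}

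Thus no model with finitely many types is correct for any of the three families studied in \cite{Goksel}. For $x^2-1$, the model of Jones and Boston is repaired by replacing the quadratic characters with all $2$-power residue symbols (Example~\ref{ex:basilica}).

Theorem~\ref{thm:1} comes from a short construction, a variant of Grigorchuk's groups of finite type \cite{Grigorchuk}. Most of the work is in Theorems~\ref{thm:2} and~\ref{thm:3}, where we show that different branches of the generic pre-image tree are independent up to a virtually nilpotent extension, and then study that extension using Frobenius weights.

The closest earlier work on these points concerns the geometric iterated monodromy group $G$ of $f$, since $E_f/K(t)$ turns out to be finite exactly when $G$ is of finite type, or equivalently branch. The group $G$ is known for unicritical polynomials \cite{Pink,BGJT,AH}. Zhu \cite{Zhu} proved finite type for polynomials whose finite critical points all wander, and Peng \cite{Peng} proved it for quadratic PCF maps, other than Latt\`es maps, with no periodic critical point. Fari\~na-Asategui \cite{FA} showed that branching forces a finite constant field extension, and the preprint \cite{USI} derives branching from the finiteness of the abelianizations of open subgroups. Theorem~\ref{thm:3}(ii) decides finite type for every polynomial over a number field. Theorems~\ref{thm:2}(ii) and~\ref{thm:3}(i) describe what takes its place when it fails.

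Section~\ref{sec:process} defines the process, and Section~\ref{sec:groups} constructs the Markov groups and $E_f$. Section~\ref{sec:prelim} collects the group theory. Sections~\ref{sec:rational} and~\ref{sec:poly} treat rational maps and polynomials. Section~\ref{sec:galois} returns to the Galois groups, and Section~\ref{sec:final} lists what remains open.

\section{The Markov process and the main problem}\label{sec:process}

Let $t$ be transcendental over $k$, and fix an algebraic closure $\Kb\supset k$. Let $T\subset\Kb$ be the pre-image tree of $t$, let $T_n$ be its truncation at level $n$, and let $|v|$ be the level of a vertex $v$. If an object $X$ is built from $K$, $f$ and $t$, then $X[v]$ denotes the same object built from $K$, $f$ and $v$. For instance, $T[v]$ is the subtree rooted at $v$. A $k$-automorphism of $\Kb$ sending $t$ to $v$ carries $X$ to $X[v]$, so that whatever we prove about $X$ also holds for $X[v]$.

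\begin{definition}
A \textbf{system of types} is a Galois extension $E/K(t)$ in $\Kb$, finite or infinite. A \textbf{type} is a conjugacy class of $\Gal(E/K(t))$. We write $E^{(n)}$ for the compositum of the fields $E[v]$ with $|v|\leq n$, and put $E^+=E^{(1)}$.
\end{definition}

The conjugacy classes of $\Gal(E[v]/K(v))$ are canonically identified with types.

\begin{definition}
Let $\sigma\in\Gal(E^{(n)}/K(t))$. To a cycle of $\sigma$ of length $r$ through a vertex $v$ of level $n$ we attach the pair $[\tau,r]$, where $\tau$ is the type of $\sigma^r|_{E[v]}$. The formal product of these pairs over all cycles on level $n$ is the \textbf{factorization type} of $\sigma$.
\end{definition}

A point $a\in\PP(K)$ is \textbf{admissible} if it is not of the form $f^n(b)$, with $n\geq0$ and $b$ a critical value of $f$ or a branch point of $E$. The fields $E^{(n)}$ are then unramified at $t=a$. A place of $\Kb$ above $a$ identifies $T$ with the pre-image tree of $a$, and gives compatible homomorphisms
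$$\rho_{a,n}:\Gal(k/K)\rightarrow\Gal(E^{(n)}/K(t)).$$
The image of $\rho_{a,n}$ acts on $T_n$ as $G_n(f,a)$. When $E$ is finite and $\mathfrak p$ is a good prime, the factorization type of $\rho_{a,n}(\mathrm{Frob}_{\mathfrak p})$ lists the Frobenius classes and the degrees of the irreducible factors of $f^n(x)=a$ modulo $\mathfrak p$. Its distribution over the primes is that given by a Haar random element of $\Gal(k/K)$. We use Haar measure throughout, which also covers infinite $E$.

\begin{definition}\label{def:process}
One step of the \textbf{Markov process} treats the factors $[\tau,r]$ of a factorization type independently, as follows. Pick $\alpha\in\tau$ and a Haar random extension $\beta$ of $\alpha$ to $E^+$. If $\beta$ has factorization type $\prod_i[\tau_i,r_i]$, replace $[\tau,r]$ by $\prod_i[\tau_i,rr_i]$.

The \textbf{Markov model} of $(f,E,a)$ starts at level $1$ from the factorization type of $\rho_{a,1}(\sigma)$, with $\sigma$ Haar random. Applying $n-1$ steps and forgetting the types gives a random partition of $d^n$. Its distribution is the \textbf{level $n$ cycle data} of the model. The cycle data of a subgroup of $\Aut(T_n)$ is the distribution of the cycle type, on level $n$, of a uniformly random element.
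\end{definition}

\begin{example}\label{ex:JB}
Let $f(x)=x^2+c$ be PCF, with post-critical orbit $p_1=c,p_2,\dots,p_o$, and let
$$E=K\bigl(t,\sqrt{-1},\sqrt{p_1-t},\dots,\sqrt{p_o-t}\,\bigr).$$
The type of a monic irreducible $g$ over $\mathbb F_q$ consists of the quadratic characters of $(-1)^{\deg g}$ and of the values $g(p_j)$. The children of $t$ are $\pm x$, where $x^2=-(p_1-t)$, and $E^+$ is generated over $K(x)$ by the square roots of $-1$ and of the $p_j\pm x$. We have
$$(p_j-x)(p_j+x)=f(p_j)-t,\qquad p_j+x=-(p_i-x)\ \text{ if }p_i=-p_j,$$
and distinct monic linear polynomials in $x$ are independent modulo squares and constants. Hence $g$ has two children exactly when $(-1)^{\deg g}g(p_1)$ is a square, and the types of the children are uniformly distributed subject to the displayed relations. This is the process of \cite{JB}, including the twist for linear factors described in \cite[Section 2]{Goksel}. For $K=\Q$ we obtain the model of \cite[Question 2.12]{Goksel}, and for $K=\Q(i)$ the even model of \cite[Question 2.13]{Goksel}.
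\end{example}

\begin{question}
Are the level $n$ cycle data of the model always those of a group? For which $E$ are they those of $G_n(f,a)$?
\end{question}

\section{Construction of the Markov groups}\label{sec:groups}

\subsection{Local automorphisms}

\begin{definition}
A \textbf{local automorphism of level $n$} consists of $g\in\Aut(T_n)$ together with $K$-isomorphisms $\alpha_v:E[v]\to E[gv]$ sending $v$ to $gv$, for $|v|\leq n$. We require that for each $v$ with $|v|<n$ there is an isomorphism $\beta_v:E^+[v]\to E^+[gv]$ extending $\alpha_v$ and $\alpha_w$ for every child $w$ of $v$.
\end{definition}

Under composition these form a profinite group $L_n$, which contains $\Gal(E^{(n)}/K(t))$ and equals it for $n\leq 1$. Let $L_n(a)$ be the pre-image in $L_n$ of the image of $\rho_{a,1}$. Let $M_n(E)$ and $M_n(E,a)$ be the images of $L_n$ and $L_n(a)$ in $\Aut(T_n)$. The following is Theorem~\ref{thm:1}.

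\begin{mainthm}\label{thm:A}
The group $M_n(E,a)$ contains $G_n(f,a)$, and its cycle data are the level $n$ cycle data of the Markov model.
\end{mainthm}

\begin{proof}
The image of $\rho_{a,n}$ lies in $L_n(a)$, which gives the inclusion. An element $\lambda\in L_n$ has a factorization type: a cycle of length $r$ through $v$ receives the type of the $v$-component of $\lambda^r$. We show by induction that the factorization type of a Haar random element of $L_n(a)$ is distributed as in the model. For $n=1$ this is the definition.

Fix $\lambda=(g,(\alpha_v))\in L_n(a)$ and let $|v|=n$. Any extension of $\alpha_v$ to $\Kb$ maps the children of $v$ onto those of $gv$, together with the fields attached to them. So the lifts of $\lambda$ to $L_{n+1}(a)$ correspond to arbitrary choices of extensions $\beta_v:E^+[v]\to E^+[gv]$ of $\alpha_v$, for $|v|=n$. They form a coset of $\prod_v\Gal(E^+[v]/E[v])$. For a random lift, the $\beta_v$ are therefore independent and Haar distributed.

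Consider a cycle $(v,gv,\dots,g^{r-1}v)$, and let $\alpha$ be the $v$-component of $\lambda^r$. The composite $\beta=\beta_{g^{r-1}v}\cdots\beta_{gv}\beta_v$ is a Haar random extension of $\alpha$ to $E^+[v]$, as one sees by conditioning on all factors but one. Composites belonging to different cycles are independent. A cycle of $\beta$ of length $r'$ through a child $w$ of $v$ corresponds to a cycle of the lift of length $rr'$, whose type is that of $\beta^{r'}|_{E[w]}$. This is the step in Definition~\ref{def:process}, and the induction is complete. Finally, Haar measure on $L_n(a)$ maps to the uniform measure on $M_n(E,a)$.
\end{proof}

\subsection{The minimal exact system}

Put $\Omega=k(T)$ and $C=K(T)\cap k$, and let
$$A=\Gal(K(T)/K(t)),\qquad G=\Gal(\Omega/k(t))=\Gal(K(T)/C(t))$$
be the arithmetic and geometric iterated monodromy groups. They are closed subgroups of $\Aut(T)$, transitive on every level. The image $A_n$ of $A$ in $\Aut(T_n)$ lies in $M_n(E)$. We call $E$ \textbf{exact} if $M_n(E)=A_n$ for all $n$.

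For $g\in\Aut(T[v])$, let $\iota_v(g)\in\Aut(T)$ act as $g$ on $T[v]$ and trivially elsewhere. The stabilizer of $v$ in $A$ maps onto $A[v]$. Hence there is a closed normal subgroup $R_n$ of $A$ such that
$$R_n[v]=\{g\in A[v]:\iota_v(g)\in A\}\qquad\text{whenever }|v|=n.$$
For $|v|=n$, $m\geq0$ and $g\in A[v]$ we have
\begin{equation}\label{eq:R}
g\in R_{n+m}[v]\iff\iota_v(g)\in R_m .
\end{equation}
Indeed, after identifying $T$ with a subtree rooted at level $m$, both sides say that the extension of $g$ by the identity lies in $A$. In particular $A=R_0\geq R_1\geq\cdots$. An element of $A$ acting trivially on some $T[w]$ fixes $C\subset K(T[w])$, so $R_1\leq G$.

\begin{definition}
Let $R_\infty=\bigcap_nR_n$, and let $E_f$ be the fixed field of $R_\infty$ in $K(T)$.
\end{definition}

Thus $C\subset E_f$ and $\Gal(kE_f/k(t))=G/R_\infty$.

\begin{proposition}\label{prop:exact}
A system $E$ is exact if and only if $E\supseteq E_f$. If $E\not\supseteq E_f$, then for all large $n$ and all admissible $a$, the group $M_n(E,a)$ is not contained in $A_n$.
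\end{proposition}

\begin{proof}
Suppose that $E\not\supseteq E_f$. Then for some vertex $v$ of level $m\geq1$, there is $\sigma\in\Gal(\Kb/E[v])$ whose restriction to $T[v]$ is not in $R_m[v]$. Put $\alpha_w=\sigma|_{E[w]}$ for $w\in T[v]$, and $\alpha_w=\mathrm{id}$ otherwise. Since $\alpha_v=\mathrm{id}$, this defines a local automorphism of every level, which is trivial at level $1$. It acts on $T$ as $\iota_v(\sigma)\notin A$. As $A$ is closed, the last assertion follows, and $E$ is not exact.

If $E\supseteq E_f$, restriction of local automorphisms gives $M_n(E)\leq M_n(E_f)$. So let $E=E_f$. We prove by induction that every element of $L_n$ is induced by an element of $A$; this is clear for $n=0$. For the inductive step it suffices to treat an element of the kernel of $L_{n+1}\to L_n$, given by $\beta_v\in\Gal(E^+[v]/E[v])$ for $|v|=n$. Extend $\beta_v$ to $g_v\in R_\infty[v]$. Then $\iota_v(g_v)\in A$, and it acts trivially on $E[u]$ unless $u$ is a proper descendant of $v$. Indeed, if $v\in T[u]$, its restriction to $T[u]$ lies in $R_\infty[u]$ by \eqref{eq:R}, and in the remaining case it is trivial on $T[u]$. Hence $\prod_v\iota_v(g_v)$ induces the given element.
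\end{proof}

\section{Preliminaries from group theory}\label{sec:prelim}

In this section we show that $G/R_1$ is virtually nilpotent. Subgroups are closed, $\St(n)$ is the subgroup of $G$ acting trivially on $T_n$, and $\gamma_j$ denotes the closed lower central series. The order of $G$ involves only primes at most $d$. The group $G$ acts transitively on the space $\partial T$ of infinite paths $\xi=(\xi_0,\xi_1,\dots)$ from the root.

For $N\leq G$, let $N_v$ be the stabilizer of $v$ and let $N^v\leq G[v]$ be its restriction to $T[v]$. Then $G^v=G[v]$, and $(N^v)^w=N^w$ for $w\in T[v]$. Let
$$Z_v=\Gal(\Omega/\Omega[v])=\ker(G_v\to G[v]).$$

The branch locus of $\Omega/k(t)$ is the post-critical set $P$, the union of the forward orbits of the critical values. It consists of a finite set and finitely many disjoint infinite forward orbits, and $f$ is injective on the union of the latter. Let $S$ consist of the critical values and of the points with at least two pre-images in $P$. It follows that $S$ is finite, and that $|P\cap f^{-n}(S)|$ is bounded by a constant $c_0$. The first lemma is a variant of \cite[Proposition 3.4]{Zhu}.

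\begin{lemma}\label{lem:ram}
$E_f$ has finitely many branch points. In particular $G/R_\infty$ is topologically finitely generated, and $R_\infty\neq1$ if $P$ is infinite.
\end{lemma}

\begin{proof}
All but finitely many $p\in P$ satisfy $f^n(p)\notin S$ for every $n\geq1$. For such $p$, the map $f^n$ is unramified over $f^n(p)$, and $p$ is the only point of $P$ in that fiber. Let $|v|=n$, and take a place of $\Omega$ at which $v=p$. Its inertia group in $G$ fixes level $n$. It is trivial on $T[w]$ for the other vertices $w$ of level $n$, since they take values outside $P$. So the inertia groups of $G[v]$ over $p$ lie in $R_n[v]$, and this holds for every $n$.
\end{proof}

We call $f$ \textbf{special} if it is conjugate over $k$ to $x^{\pm d}$, to a polynomial of Chebyshev type, or to a Latt\`es map. We use two known facts.

\begin{enumerate}
\item[(F1)] (\cite[\S9]{DH}, \cite[\S\S3--4]{Milnor}.) Let $\nu:\PP\to\{1,2,\dots,\infty\}$ equal $1$ outside a finite set, and put $\chi(\nu)=2-\sum_q(1-1/\nu(q))$. Suppose that
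\begin{equation}\label{eq:nu}
\nu(f(y))\ \text{ divides }\ \nu(y)\deg_yf\quad\text{for all }y.
\end{equation}
If $\chi(\nu)=0$, then $f$ is a self-covering of this orbifold, by Riemann--Hurwitz, and so $f$ is special. For special $f$, the group $G$ is topologically finitely generated and virtually abelian.
\item[(F2)] (Levin \cite{Levin}, in the form \cite[Corollary 2.4]{DFG}.) Let $f$ be non-special, with Julia set $\mathcal J$ and measure of maximal entropy $\mu$, and let $\Delta$ be a disc meeting $\mathcal J$. Then only finitely many holomorphic maps $\psi:\Delta\to\PP$ satisfy $\psi^{-1}(\mathcal J)=\mathcal J\cap\Delta$ and $\psi^*\mu=\mu$.
\end{enumerate}

\textbf{For the rest of this section, $\boldsymbol f$ is not special.} Genus estimates like those in Lemmas~\ref{lem:J} and~\ref{lem:orbit} are familiar from Pakovich's work on functional equations \cite{Pakovich}.

\begin{lemma}\label{lem:J}
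The field $\Lambda=\bigcap_v\Omega[v]$ is finite over $k(t)$ and has genus $0$, and its ramification indices $\nu$ satisfy \eqref{eq:nu}. For all large $n$, the open normal subgroup $J=\Gal(\Omega/\Lambda)$ is topologically generated by the groups $Z_v$ with $|v|=n$.
\end{lemma}

\begin{proof}
The fields $\Lambda_n=\bigcap_{|v|=n}\Omega[v]$ are Galois over $k(t)$ and decrease. Let $\nu_n(q)\leq\infty$ be the ramification index of $\Lambda_n$ over $q$. A point $q\notin S$ has a non-critical pre-image outside $P$, so $\nu_1(q)=1$. Hence $\nu_n$ is equal to a fixed function $\nu$ for large $n$. The inclusion $\Lambda_{n+1}\subseteq\Lambda_n[x]$, for $|x|=1$, gives \eqref{eq:nu}.

Let $F\subseteq\Lambda_n$ be finite and Galois over $k(t)$, and let $|v|=n\geq1$. The extension $F(v)/k(v)$ lies in $\Omega[v]$, so it is unramified outside $P\cap f^{-n}(S)$. Writing $g$ for the genus, two applications of Riemann--Hurwitz give
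$$d^n\,\frac{2g(F)-2}{[F:k(t)]}\leq\frac{2g(F(v))-2}{[F(v):k(v)]}\leq c_0 .$$
Letting $F$ exhaust $\Lambda_n$, we get $-d^n\chi(\nu)\leq c_0$ for all large $n$. So $\chi(\nu)\geq0$, and $\chi(\nu)>0$ by (F1). For large $n$, every such $F$ now satisfies $2-2g(F)\geq\chi(\nu)[F:k(t)]$. Thus $\Lambda_n$ is finite of genus $0$, and the sequence $\Lambda_n$ stabilizes.
\end{proof}

\begin{lemma}\label{lem:open}
Let $U\leq G$ be open. If $|v|$ is large, then $U^v$ contains $J[v]$ and is transitive on $\partial T[v]$.
\end{lemma}

\begin{proof}
We may assume that $U$ is normal. Then $[G[w]:U^w]$ depends only on $|w|$, and
$$[G[w]:U^w]=[G_w:U_wZ_w]\leq[G_w:U_w]\leq[G:U].$$
Equality holds if and only if $Z_w\leq U$ and $G_wU=G$. Apply this to $U^v\leq G[v]$. The indices do not increase with the level, so they are eventually constant. For large $|v|$, equality then holds for every $w\in T[v]$, which gives both assertions.
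\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\xi\in\partial T$, and let $H\leq G$ contain the stabilizer $J_\xi$. Then $H\xi$ is finite or open.
\end{lemma}

\begin{proof}
Suppose that $H$ is not open and that $H\xi$ is infinite. The fixed field of $H$ is the union $F$ of a strictly increasing chain of finite extensions $F_m$ of $k(t)$. It lies in $\bigcup_n\Lambda(\xi_n)$, and each $\Lambda(\xi_n)\subseteq\Lambda[\xi_n]$ has genus $0$.

Fix $n$. For large $m$, the minimal polynomial of $\xi_n$ over $F$ has coefficients in $F_m$. Let $F_m'$ be its splitting field over $F_m$. The extensions $F_m(\xi_n)/F_m$ have a fixed degree, and both fields have genus $0$, so the number of branch points is bounded. Hence the genus of $F'_m$ is bounded. These fields form a chain of unbounded degree, so by Riemann--Hurwitz they all have genus at most $1$. A finite group of automorphisms of such a curve has an abelian normal subgroup of index at most $60$. Therefore so does the group induced by $H$ on $H\xi_n$. By compactness, $H$ has an open normal subgroup $H_0$ that acts on $H\xi$ through an abelian group.

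The groups $Z_{\xi_n}$ increase and lie in $J_\xi\leq H$. Their images in $H/H_0$ are constant from some $n_1$ on. The set $Y=H_0\xi\cap\partial T[\xi_{n_1}]$ is infinite, being the orbit of $\xi$ under an open subgroup of $H$. Every element of $Z_{\xi_n}$ is the product of an element of $Z_{\xi_{n_1}}$ and an element of $H_0$ fixing $\xi$. Both fix $Y$ pointwise, so
\begin{equation}\label{eq:Y}
Z_{\xi_n}\text{ fixes }Y\text{ pointwise for every }n.
\end{equation}

Suppose that $P$ is infinite, and choose $\eta\in Y$ and $n$ with $\eta_n\neq\xi_n$. By Lemma~\ref{lem:ram}, some non-trivial element of $G$ acts only on one subtree rooted at level $n$. A conjugate of it moves $\eta$. This conjugate acts only on $T[\eta_n]$, so it lies in $Z_{\xi_n}$, contradicting \eqref{eq:Y}.

Suppose that $P$ is finite, and let $\Delta$ be a disc that meets $\mathcal J$ and avoids $P$. The field $\Omega[\xi_n]$ embeds in the meromorphic functions on $\Delta$, with $\xi_n$ going to the identity function. By \eqref{eq:Y}, it contains $\eta_n$ for all $\eta\in Y$. Distinct vertices $\eta_n$ give distinct maps $\psi:\Delta\to\PP$ with $f^n\circ\psi=f^n$. Such maps preserve $\mathcal J$ and $\mu$. Their number is unbounded as $n\to\infty$, contradicting (F2).
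\end{proof}

\begin{proposition}\label{prop:dich}
Let $N\leq G$ have open normalizer. If $|v|$ is large, then $N^v$ is either trivial or open in $G[v]$.
\end{proposition}

\begin{proof}
Both alternatives pass from $v$ to its descendants. By compactness, it is enough to find a suitable vertex on a given path $\xi$, and we may replace $(T,N)$ by $(T[\xi_n],N^{\xi_n})$. By Lemma~\ref{lem:open}, we may thus assume that for every $v$ the normalizer of $N^v$ contains $J[v]$ and is transitive on $\partial T[v]$. Lemma~\ref{lem:orbit}, applied to $NJ_\xi$, shows that $N\xi$ is finite or open.

If it is finite, then $N^{\xi_n}$ fixes $\xi$ for large $n$. Its normalizer is transitive, so it is trivial. If it is open, another replacement makes $N$ transitive on $\partial T$. The group $NZ_v$ then contains $Z_w$ whenever $|w|=|v|$, so it contains $J$ when $|v|$ is large. Hence $N^v=(NZ_v)^v$ is open.
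\end{proof}

For such $N$, let $\supp N$ be the set of $\xi$ for which $N\xi$ is infinite. By Proposition~\ref{prop:dich}, for large $n$ the group $N^{\xi_n}$ is open if $\xi\in\supp N$, and is trivial otherwise. So $\supp N$ is open and closed, and $N$ is finite if $\supp N$ is empty. Passing to an open subgroup of $N$ does not change the support.

\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item[(i)] Some $Z_v$ is infinite.
\item[(ii)] $G$ has no open abelian subgroup.
\item[(iii)] If $N$ and $N'$ have open normalizers, then $\supp(N\cap N')=\supp N\cap\supp N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $\bigcup_{|v|=n}Z_v$ is a finite conjugation-invariant set of torsion elements. Such a set generates a finite group, by Dietzmann's lemma. Then $J$ is finite, which is absurd.

(ii) If there is one, then by Lemma~\ref{lem:open} there is one that is transitive on $\partial T$. It acts freely, so it meets each $Z_v$ trivially. This contradicts (i).

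(iii) After intersecting with an open subgroup, $N$ and $N'$ normalize each other, so $[N,N']\leq N\cap N'$. Let $\xi$ lie in both supports, and let $v=\xi_n$ with $n$ large. Then $(N\cap N')^v$ contains the commutator subgroup of the open group $N^v\cap N'^v$, which is non-trivial by (ii). The other inclusion is clear.
\end{proof}

\begin{proposition}\label{prop:Z}
For every vertex $v$ we have $\supp Z_v=\partial T\setminus\partial T[v]$.
\end{proposition}

\begin{proof}
Let $\Theta_v$ be the complement of $\supp Z_v$. Since $Z_v$ is the intersection of the $Z_w$ over the children $w$ of $v$, Lemma~\ref{lem:supp}(iii) gives $\Theta_v=\bigcup_w\Theta_w$. For $\eta\in\partial T$ put $\Theta_\eta=\bigcap_n\Theta_{\eta_n}$. This is a closed set containing $\eta$, and we have $g\Theta_\eta=\Theta_{g\eta}$ and $\Theta_v=\bigcup_{\eta\in\partial T[v]}\Theta_\eta$. We must show that $\Theta_\eta=\{\eta\}$.

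If $\xi\in\Theta_v$, then $(Z_v)^u=1$ for some $u=\xi_m$. So an open subgroup of $Z_v$ lies in $Z_u$, and $\Theta_\xi\subseteq\Theta_u\subseteq\Theta_v$. Hence $\xi\in\Theta_\eta$ implies $\Theta_\xi\subseteq\Theta_\eta$. It follows that $H=\{g\in G:g\eta\in\Theta_\eta\}$ is a closed submonoid of $G$, and therefore a subgroup. It contains $G_\eta$, so $\Theta_\eta=H\eta$ is finite or open by Lemma~\ref{lem:orbit}.

For $u=\eta_n$ with $n$ large, $\Theta_\eta\cap\partial T[u]$ is thus either $\{\eta\}$ or $\partial T[u]$. This intersection is the set $\Theta_\eta$ formed for $G[u]$ acting on $T[u]$, because $(Z_v)^u=\Gal(\Omega[u]/\Omega[v])$ for $v\in T[u]$. Transporting back to $T$ and using transitivity, either every $\Theta_\eta$ is a point, or every $\Theta_\eta$ is $\partial T$. In the second case every $Z_v$ is finite, contrary to Lemma~\ref{lem:supp}(i).
\end{proof}

The last step is a standard commutator argument for subdirect products; compare \cite{BHMS}.

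\begin{corollary}\label{cor:nilp}
$G/R_1$ is virtually nilpotent.
\end{corollary}

\begin{proof}
For $|x|=1$, the group $\iota_x(R_1[x])$ is the intersection of the $Z_y$ over the other vertices $y$ of level $1$. By Lemma~\ref{lem:supp}(iii) and Proposition~\ref{prop:Z}, its support is $\partial T[x]$. Hence $\supp R_1=\partial T$, and there is a level $n$ on which every $R_1^v$ is open. For $|v|=n$, the group $R_1Z_v$ is then open in $G$. So $Y_v=Z_v\cap\St(n)$ has open image in $G/R_1$. The $d^n$ groups $Y_v$ are normal in $\St(n)$ and have trivial intersection, so their iterated commutator is trivial. The intersection of their images is therefore open and nilpotent.
\end{proof}

\section{Rational maps}\label{sec:rational}

\begin{mainthm}\label{thm:B}
For every $f$, the group $G/R_\infty$ is virtually nilpotent. If $f$ has no periodic critical point, then $E_f/K(t)$ is finite if and only if $f$ is not a Latt\`es map.
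\end{mainthm}

With Lemma~\ref{lem:ram}, this gives parts (ii) and (iii) of Theorem~\ref{thm:2}. To pass from $R_1$ to $R_\infty$ we use the action of Frobenius.

\subsection{Weights}

Fix a prime $\ell$. For a profinite abelian group $X$, let $X_\Q$ be its pro-$\ell$ part tensored with $\Q_\ell$; this functor is exact. Call $X$ \textbf{small} if $eX$ is topologically finitely generated for some $e\geq1$. In that case $X_\Q$ is finite dimensional, and its dual is the space $\Hom(X,\Q_\ell)$ of continuous homomorphisms. Write $\gr_jW=\gamma_j(W)/\gamma_{j+1}(W)$. If $W^{\ab}$ is small, then so is $\gr_jW$, and $(\gr_jW)_\Q$ is a quotient of $(W^{\ab}_\Q)^{\otimes j}$.

Let $P_c$ be the union of the critical cycles. An orbit segment ending outside $P_c$ visits each critical point at most once. So the inertia groups of $G$ over points outside $P_c$ are killed by the product $e$ of the local degrees of $f$ at its critical points.

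\begin{lemma}\label{lem:weights}
Let $f$ be arbitrary, and let $W_i\leq G[v_i]$ be finitely many open subgroups. Then each $W_i^{\ab}$ is small. There are $q>1$ and $\varphi\in\Gal(\Omega/K(t))$, fixing the $v_i$ and normalizing the $W_i$, with the following property. The eigenvalues of $\varphi$ on $(W_i^{\ab})_\Q$ have weight $2$ on the subspace spanned by inertia, and weight $1$ on the quotient. Here a number has \textbf{weight} $w$ if it is algebraic and all its conjugates have absolute value $q^{w/2}$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the smooth curve corresponding to $W_i$, with the points over $P_c$ removed. Modulo a subgroup killed by $e$, the group $W_i^{\ab}$ is a quotient of $\pi_1(Y_i)^{\ab}$, so it is small. Choose a finite extension $L$ of $K(t)$ in $\Omega$ containing the $v_i$ and generators of the fields $k(Y_i)$. The curves then have models over the number field $L\cap k$. Let $\varphi\in\Gal(\Omega/L)$ lift a Frobenius element at a prime of good reduction, of norm $q$ prime to $\ell$. It permutes the punctures and acts on their inertia groups through the cyclotomic character, which gives weight $2$. The quotient by inertia is a quotient of the rational Tate module of the Jacobian, which has weight $1$ by Weil's theorem.
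\end{proof}

Let $V=\varinjlim\Hom(W,\Q_\ell)$, the limit being over the open subgroups $W$ of $G$. The transition maps are injective. We call the elements of $V$ \textbf{virtual characters}, and write $V^{\ur}$ for those that vanish on inertia. Let $V_2\subseteq\alt V$ be the space of alternating forms $(g,h)\mapsto\chi([g,h])$ with $\chi\in\Hom(\gr_2W,\Q_\ell)$ and $W$ open. The surjection $G_v\to G[v]$ embeds $V[v]$, $V^{\ur}[v]$ and $V_2[v]$ in $V$, $V^{\ur}$ and $V_2$.

The group $G$ acts on $V$ by conjugation, with open stabilizers. A virtual character fixed by an open subgroup extends uniquely to that subgroup, by the transfer.

\begin{lemma}\label{lem:V}
Let $f$ be non-special.
\begin{enumerate}
\item[(i)] $V^{\ur}=0$. Hence, in Lemma~\ref{lem:weights}, $(\gr_jW_i)_\Q$ is pure of weight $2j$.
\item[(ii)] For every $n$ we have $V=\sum_{|v|=n}V[v]$ and $V_2=\sum_{|v|=n}V_2[v]$.
\item[(iii)] If $W$ is open and $\chi\in\Hom(W,\Q_\ell)$, then for every $n$ we can write $\chi=\sum_{|v|=n}\chi_v$ in $V$, with $\chi_v\in\Hom(W^v,\Q_\ell)$.
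\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:nilp}, there is $c$ with $\gamma_c(\St(m))\leq R_1$ for all large $m$. For such $m$ put
\begin{equation}\label{eq:Pi}
U=\St(m+1),\qquad\Pi=\prod_{|x|=1}U^x .
\end{equation}
Then $U$ is a subgroup of $\Pi$ that maps onto each factor. It contains $\gamma_c(\Pi)$, since $U^x\leq\St(m)[x]$. Taking commutators with $U$ gives $\gamma_{c+j}(\Pi)\leq\gamma_{j+1}(U)$. Therefore the kernel of
\begin{equation}\label{eq:gr}
\gr_jU\rightarrow\gr_j\Pi
\end{equation}
has a finite filtration by subquotients of the groups $\gr_i\Pi$ with $i>j$. Choose $\varphi$ for $U$ and the $U^x$.

For $j=1$ this kernel has weights at least $2$. So the weight $1$ part of $U^{\ab}_\Q$ injects into that of $\Pi^{\ab}_\Q$. Dualizing and letting $m$ grow, we get $V^{\ur}=\sum_xV^{\ur}[x]$. By induction $V^{\ur}=\sum_{|v|=n}V^{\ur}[v]$.

Let $\chi\in V^{\ur}$ be defined on $W$, and write $\chi=\sum_v\chi_v$ accordingly. Since $W$ fixes $\chi$, we may replace the tuple $(\chi_v)\in\bigoplus_vV^{\ur}[v]$ by its average over $W$. Then $\chi_v$ is fixed by $W^v$, so it extends to $W^v$. For large $n$ this group contains $J[v]$, by Lemma~\ref{lem:open}. As $\Lambda$ has genus $0$, the group $J[v]$ is generated by inertia, and $\chi_v=0$. This proves (i).

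Now the kernel of \eqref{eq:gr} is pure of weight $2j$, and it also has only weights greater than $2j$. So $(\gr_jU)_\Q\to(\gr_j\Pi)_\Q$ is injective. Dualizing for $j=1,2$ gives (ii) for $n=1$, and hence for all $n$. Averaging as above gives (iii).
\end{proof}

\subsection{From $R_1$ to $R_\infty$}

\begin{proposition}\label{prop:uniform}
Let $f$ be non-special and $c\geq1$. If $\gamma_c(W_0)\leq R_1$ for some open $W_0\leq G$, then $\gamma_c(W)\leq R_\infty$ for some open $W\leq G$.
\end{proposition}

\begin{proof}
The group $G/R_1$ is topologically finitely generated and virtually nilpotent, and its order involves finitely many primes. So it is virtually torsion-free, and we may take $W_0=\St(m)$ with torsion-free image $Q_0$ in $G/R_1$. By Lemma~\ref{lem:open}, there is $m'\geq m$ such that $W=\St(m')$ satisfies $W[v]\leq W_0^v$ for every $v$.

We show by induction that $\gamma_c(W)\leq R_n$. This holds for $n=1$. Assume it for $n$, let $|v|=n$, and consider
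$$\theta:\gamma_c(W[v])\rightarrow Q_0,\qquad g\mapsto\iota_v(g)R_1 .$$
By \eqref{eq:R}, we must show that $\theta$ is trivial. If $h\in W_0$ fixes $v$, then $\theta([g,h|_{T[v]}])=[\theta(g),hR_1]$. Since $W[v]\leq W_0^v$ and $\gamma_c(Q_0)=1$, it follows that $\theta$ kills $\gamma_{2c}(W[v])$.

Let $X$ be the abelianization of the image of $\theta$. Choose $\varphi$ for $W_0$ and $W[v]$; then $\theta$ commutes with conjugation by $\varphi$. The group $X$ is filtered by subquotients of the $\gr_jW[v]$ with $c\leq j<2c$, and also by subquotients of the $\gr_jW_0$ with $j<c$. By Lemma~\ref{lem:V}(i), the weights of $X_\Q$ are both at least $2c$ and less than $2c$. So $X_\Q=0$ for every $\ell$, and $X$ is finite. The image of $\theta$ is nilpotent, so it is finite as well. Since $Q_0$ is torsion-free, it is trivial.
\end{proof}

\begin{lemma}\label{lem:finite}
\begin{enumerate}
\item[(i)] If $f$ is non-special and $R_1$ is open in $G$, then $E_f/K(t)$ is finite.
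\item[(ii)] If $V\neq0$ for some $\ell$, then $E_f/K(t)$ is infinite. This applies to every special $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Proposition~\ref{prop:uniform} with $c=1$ shows that $R_\infty$ is open in $G$. It remains to see that $C/K$ is finite. This is due to Fari\~na-Asategui \cite[Theorem 2]{FA}, and we include a proof. Let $\St(m)\leq R_1$ and $C_n=K(T_n)\cap k$. Suppose that $n>m$ and that $\sigma\in A$ fixes $C_n$. After multiplying by an element of $G$, we may assume that $\sigma$ is trivial on $T_n$. For $|x|=1$, it agrees on the first $n$ levels of $T[x]$ with an element of $G[x]$, because it fixes $C_n$. That element lies in $\St(n-1)[x]\leq R_1[x]$. So $\sigma$ agrees on $T_{n+1}$ with an element of $G$, and it fixes $C_{n+1}$. Hence $C=C_{m+1}$.

(ii) If $E_f/K(t)$ is finite, then so is $C/K$, and every open $W\leq G$ is open in $A$. A power of $\varphi$ then acts on $T$ as an element of $W$, so it acts trivially on $W^{\ab}$. The weights are positive, so $W^{\ab}_\Q=0$. For special $f$, on the other hand, $G$ has an infinite, topologically finitely generated, open abelian subgroup, and this has a quotient $\Z_\ell$ for some $\ell\leq d$.
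\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The first assertion follows from (F1) if $f$ is special, and from Corollary~\ref{cor:nilp} and Proposition~\ref{prop:uniform} otherwise. Suppose that $P_c$ is empty. If $f$ is a Latt\`es map, apply Lemma~\ref{lem:finite}(ii). If not, then $f$ is non-special. All inertia groups are finite, so $V=V^{\ur}=0$ for every $\ell$. An open nilpotent subgroup of $G/R_1$ then has finite abelianization, so it is finite. Now apply Lemma~\ref{lem:finite}(i).
\end{proof}

\section{Polynomials}\label{sec:poly}

In this section $f$ is a polynomial. We call it \textbf{resonant} if $f^n(x)=g(h(x)^r)$ for some $n\geq1$, $r\geq2$ and $g,h\in k[x]$ such that $h$ vanishes at a periodic point of $f$. Conjugates of $x^d$ are resonant.

\begin{mainthm}\label{thm:C}
Let $f$ be a non-special polynomial. Then $G/R_\infty$ is virtually abelian, and $E_f/K(t)$ is infinite if and only if $f$ is resonant.
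\end{mainthm}

The next three lemmas assume that $f$ is non-special. Recall that an inertia generator at $\infty$ acts as a $d^n$-cycle on level $n$. Put $V_0=\Hom(G,\Q_\ell)$.

\begin{lemma}\label{lem:deep}
Let $\chi\in V$ and $s\in V_2$. For all large $n$ we have $\chi\in\sum_{|v|=n}V_0[v]$ and $s\in\sum_{|v|=n}\alt V_0[v]$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of finite branch points of $\Lambda$. By \eqref{eq:nu}, each point of $f^{-1}(\Sigma)$ is critical or lies in $\Sigma$. Counting with multiplicity gives $d|\Sigma|\leq|\Sigma|+2(d-1)$, so $|\Sigma|\leq2$. In the case of equality, we may conjugate so that $\Sigma=\{\pm2\}$, and the count forces $f(x)^2-4=(x^2-4)(f'(x)/d)^2$. This is Chebyshev's equation, whose solutions are special. So $|\Sigma|\leq1$, and $\Lambda/k(t)$ is cyclic and totally ramified at $\infty$.

Its degree divides a power of $d$. By Abhyankar's lemma, $\Lambda(v)/k(v)$ is unramified at $\infty$ for large $|v|$. But it lies in $\Lambda[v]$, which is totally ramified there. Hence $\Lambda\subseteq k(v)$, and $J^v=G[v]$. With Lemma~\ref{lem:open}, this gives $W^v=G[v]$ for any open $W$ and all large $|v|$. The claim for $\chi$ now follows from Lemma~\ref{lem:V}(iii).

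Take $n$ so large that $s$ is defined on $\St(n)$, and write $s=\sum_{|v|=n}s_v$ with $s_v\in V_2[v]$. Let $I$ be the intersection of $\St(n)$ with an inertia group at $\infty$, and let $\pi:V\to V$ be averaging over $I$. Since $\pi$ fixes the characters of $\St(n)$, the map $\alt\pi$ fixes $s$. So it suffices to show that $\pi(V[v])\subseteq V_0[v]$. By the first claim, an element of $V[v]$ is the sum of a tuple in $\bigoplus_wV_0[w]$, where $w$ runs over one level of $T[v]$. The group $I$ is transitive on this level, and the stabilizer of $w$ in $G[v]$ acts trivially on $V_0[w]$. So the average of the tuple over $I$ is fixed by $G[v]$, and its sum lies in $V_0[v]$.
\end{proof}

At each place $\fP$ of $\Omega$ over $k$, let $\tau_\fP\in G$ be the inertia generator normalized by the roots of unity $e^{2\pi i/N}$. Its image in $G^{\ab}$ depends only on the point below $\fP$. The images at the finite points of $P_c$ span $G^{\ab}_\Q$, since the affine line is simply connected and the other inertia groups over it are finite. For such points $p,p'$, we write $\chi(p)$ and $s(p,p')$ for the values of $\chi\in V_0$ and $s\in\alt V_0$ on these images.

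Fix a level $n$. For $p\in k$ and a place $\fP$ above $t=f^n(p)$, let $B_{p,\fP}$ be the set of vertices of level $n$ that take the value $p$ at $\fP$. It is a cycle of $\tau_\fP$. Let $\mathcal B_p$ be the $\Q$-span of the indicator functions of these sets, as $\fP$ varies. It is a $G$-invariant space of functions on level $n$, and by averaging it contains the constants.

\begin{lemma}\label{lem:relations}
Let $p,p'$ be finite points of $P_c$, and let $v$ run over level $n$.
\begin{enumerate}
\item[(i)] If $\chi_v\in V_0[v]$ and $\sum_v\chi_v=0$, then $v\mapsto\chi_v(p)$ is orthogonal to $\mathcal B_p$.
\item[(ii)] If $s_v\in\alt V_0[v]$ and $\sum_vs_v=0$, then $v\mapsto s_v(p,p')$ is orthogonal to $\mathcal B_p+\mathcal B_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fP$ lie above $f^n(p)$, and let $N$ be sufficiently divisible. If $v$ takes the value $y$ at $\fP$, then $\tau_\fP^N$ acts on $T[v]$ as the $(N/\deg_yf^n)$th power of a normalized inertia generator over $y$. The only periodic point in the fiber of $f^n$ through $p$ is $p$ itself. So the image of $\tau_\fP^N$ in $G[v]^{\ab}_\Q$ vanishes unless $v\in B_{p,\fP}$. Evaluating the relation in (i) at $\tau_\fP^N$ gives $\sum_{v\in B_{p,\fP}}\chi_v(p)=0$.

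In the same way, the relation in (ii) shows that the sum of $s_v(p,p')$ over $B_{p,\fP}\cap B_{p',\fP'}$ vanishes for all $\fP,\fP'$. So this function is orthogonal to every product of a function in $\mathcal B_p$ and a function in $\mathcal B_{p'}$. Either factor may be taken constant.
\end{proof}

To study $\mathcal B_p$, identify level $n$ with $\Z/d^n\Z$ using inertia at $\infty$. Every system of blocks for $G$ consists of the residue classes modulo some $m\mid d^n$, and corresponds to a polynomial decomposition $f^n=F\circ h$ with $\deg F=m$. Let $\mathcal D$ be the set of these $m$; it is closed under gcd and lcm. For $m\in\mathcal D$, let $\mathcal U_m$ be the space of $m$-periodic functions $\Z/d^n\Z\to\Q$ that are orthogonal to all $m'$-periodic functions, for every proper divisor $m'\in\mathcal D$ of $m$. Pakovich and Muzychuk \cite[Theorem 3.1]{PM} proved that \emph{every invariant subspace of $\Q^{d^n}$ is a direct sum of some of the $\mathcal U_m$.}

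\begin{lemma}\label{lem:span}
\begin{enumerate}
\item[(i)] If $\mathcal B_p\neq\Q^{d^n}$, then $f^n(x)=g(h(x)^r)$ with $r\geq2$ and $h(p)=0$.
\item[(ii)] If $f^n(p)\neq f^n(p')$, then $\mathcal B_p+\mathcal B_{p'}=\Q^{d^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\mathcal U_m$ is orthogonal to $\mathcal B_p$, and write $f^n=F\circ h$ with $\deg F=m$. Then $m>1$. We claim that $F$ is a polynomial in $(x-h(p))^r$ for some $r\geq2$. By the theorem just quoted, this gives (i), after replacing $h$ by $h-h(p)$. It also shows that $h(p)$ is the barycenter of the roots of $F$. So if $\mathcal U_m$ is orthogonal to $\mathcal B_{p'}$ as well, then $h(p)=h(p')$, which gives (ii).

Identify the roots of $F(x)=t$ with $\Z/m\Z$. Fix $\fP$, and let $B$ be the cycle of $\tau_\fP$ consisting of the roots with value $h(p)$. The map $B_{p,\fP}\to B$ has fibers of equal size. Let $C_1,\dots,C_s$ be the minimal non-zero subgroups of $\Z/m\Z$ whose cosets are blocks. Our hypothesis says:
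\begin{equation}\label{eq:orth}
\text{a function with sum zero on every coset of every $C_j$ has sum zero on $B$.}
\end{equation}
The $C_j$ meet trivially in pairs, so their orders are pairwise coprime. We may assume that $0\in B$. The subgroup $X=\bigoplus_jC_j$ is a block. If $\sigma$ is the least positive power of $\tau_\fP$ preserving $X$, then $B\cap X$ is the $\sigma$-orbit of $0$. The cosets of each $\bigoplus_{i\neq j}C_i$ are blocks too, so $\sigma$ acts on $X$ coordinatewise, say as $(\sigma_1,\dots,\sigma_s)$.

Let $I$ be the set of $j$ for which $\sigma_j$ is transitive on $C_j$. For $j\notin I$, let $O_j$ be the $\sigma_j$-orbit of $0$, and let $c$ be the lcm of the sizes of these orbits. For $j\in I$, let $O_j$ be the $\sigma_j^c$-orbit of $0$. Suppose that we can choose $b_j\in C_j\setminus O_j$ for every $j$. Consider the function $\bigotimes_j(\delta_0-\delta_{b_j})$ on $X$, extended by zero. It has sum zero on every coset of every $C_j$. If $\sigma^i(0)$ lies in its support, then the coordinates outside $I$ vanish. So $c\mid i$, and then the other coordinates vanish too. The sum of this function over $B$ is therefore $1$, contradicting \eqref{eq:orth}.

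Hence $O_j=C_j$ for some $j\in I$. By coprimality, the $\sigma^c$-orbit of $0$ is $\prod_{i\in I}O_i$, so $B$ contains the block $C_j$. Let $F=g\circ h_1$ be the corresponding decomposition, with $r=\deg h_1=|C_j|$. All points of a generic fiber of $h_1$ take the value $h(p)$ at $\fP$. Thus $h_1(x)-h_1(h(p))$ is a constant multiple of $(x-h(p))^r$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $U$ and $\Pi$ as in \eqref{eq:Pi}, with $m$ so large that the image $Q_x$ of $U^x$ in $G[x]/R_1[x]$ is torsion-free and nilpotent. The $Q_x$ are isomorphic to one another. Let $\bar U$ be the image of $U$ in $\bar\Pi=\prod_xQ_x$. It maps onto each factor. It also meets each factor trivially: if $u\in U$ restricts to an element of $R_1[y]$ for all $y\neq x$, then $\iota_x(u|_{T[x]})\in G$, so $u|_{T[x]}\in R_1[x]$.

\emph{Step 1: $Q_x$ is abelian.} Suppose that $\sum_xs_x=0$ with $s_x\in V_2[x]$. By Lemma~\ref{lem:deep}, for some $n$ each $s_x$ is a sum of forms $s_v\in\alt V_0[v]$, over the vertices $v\in T[x]$ of level $n$. Distinct periodic points have distinct images under $f^n$. So Lemmas~\ref{lem:relations}(ii) and~\ref{lem:span}(ii) give $s_v(p,p')=0$ for all $p\neq p'$. Hence all $s_v$ and all $s_x$ vanish.

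Dually, $(\gr_2U)_\Q\to(\gr_2\Pi)_\Q$ is surjective for every $\ell$. So $\gamma_2(\bar U)\gamma_3(\bar\Pi)$ has finite index $N$ in $\gamma_2(\bar\Pi)$. Suppose that $Q_x$ has class $j\geq2$. Choose a non-trivial element $z=[g,h_3,\dots,h_j]$, with $g\in\gamma_2(Q_x)$ and $h_i\in Q_x$. Choose $u\in\gamma_2(\bar U)$ congruent to $g^N$ modulo $\gamma_3(\bar\Pi)$, and $u_i\in\bar U$ with $x$-coordinate $h_i$. Then
$$z^N=[g^N,u_3,\dots,u_j]=[u,u_3,\dots,u_j]\in\bar U\cap Q_x=1,$$
which is impossible in a torsion-free group. So $Q_x$ is abelian. By Proposition~\ref{prop:uniform} with $c=2$, the group $G/R_\infty$ is virtually abelian.

\emph{Step 2: if $E_f/K(t)$ is infinite, then $f$ is resonant.} By Lemma~\ref{lem:finite}(i), $Q_x$ is infinite. So the abelian group $\bar\Pi/\bar U$ is infinite, and it has a quotient $\Z_\ell$ for some $\ell\leq d$. This gives a relation $\sum_x\chi_x=0$ with $\chi_x\in V[x]$ not all zero. By Lemma~\ref{lem:deep}, it gives a relation $\sum_{|v|=n}\chi_v=0$ with $\chi_v\in V_0[v]$ not all zero. Lemma~\ref{lem:relations}(i) shows that $\mathcal B_p\neq\Q^{d^n}$ for some finite $p\in P_c$, and Lemma~\ref{lem:span}(i) applies.

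\emph{Step 3: if $f$ is resonant, then $E_f/K(t)$ is infinite.} We adapt an argument of Hamblen and Jones \cite{HJ}. We may assume that $r=\ell$ is prime. Composing on the left with an iterate, we may also assume that $f^n(p)=p$, where $h(p)=0$; thus $g(0)=p$. We show by induction that $t-p$ is an $\ell^j$th power in $\Omega$ for all $j$. Assume this for $j$. Then $v-p$ is an $\ell^j$th power for every vertex $v$. Each root $y$ of $g(y^\ell)=t$ is a constant multiple of $\prod_{h(v)=y}(v-p)$, so it is an $\ell^j$th power. Each root $w=y^\ell$ of $g(w)=t$ is then an $\ell^{j+1}$th power. The product of these roots is a constant multiple of $t-p$, which completes the induction. So $G$ has a quotient $\Z_\ell$, and Lemma~\ref{lem:finite}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Part (ii) follows from Theorem~\ref{thm:C} and, for special $f$, from Lemma~\ref{lem:finite}(ii).

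In (i), if $f$ is special, then $f(x)=(x-p)^d+p$ and $K(T)\subseteq E_0$. Otherwise, by Theorem~\ref{thm:C} and Lemma~\ref{lem:ram}, $G/R_\infty$ has an open subgroup $\prod_{\ell\leq d}\Z_\ell^{r_\ell}$. So $R_\infty$ is the common kernel of finitely many characters $\chi_i$ of an open subgroup of $G$. By Lemma~\ref{lem:deep}, there are $n\leq D$ such that each $\chi_i$ agrees on $\St(D)$ with a sum of characters of the groups $G[v]$, $|v|=n$. The latter are unramified outside $P_c$. By Kummer theory, they vanish on every automorphism of $\Kb$ that fixes $k(v)$ and the $\ell$-power roots of the elements $p-v$. Hence an automorphism fixing $kE_D$ acts on $T$ as an element of $R_\infty$. That is, $E_f\subseteq kE_D$.

It remains to remove $k$. Let $K'\subset E_D$ be generated over $K$ by the finite points of $P_c$ and the groups $\mu_N$. Since $f$ is monic, each vertex is a Puiseux series in $1/t$ over $K'$, whose leading coefficient lies in some $\mu_N$. So $E_D\cdot K(T)$ embeds in the Puiseux series over $K'$, and it is linearly disjoint from $k$ over $K'$. Therefore $E_f\subseteq kE_D\cap E_D\cdot K(T)=E_D$.
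\end{proof}

\section{From Markov groups to Galois groups}\label{sec:galois}

The cycle data of a subgroup of $\Aut(T_n)$ determine its order, through the proportion of the identity. So, by Theorem~\ref{thm:A}, the model gives the true densities at level $n$ if and only if $M_n(E,a)=G_n(f,a)$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Only (i) remains. If $E\supseteq E_f$, then Proposition~\ref{prop:exact} gives $G_n(f,a)\leq M_n(E,a)\leq A_n$. By Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, $G_n(f,a)=A_n$ for all $a$ outside a thin set. If $E\not\supseteq E_f$, the same proposition shows that for large $n$ the group $M_n(E,a)$ is not contained in $A_n$, whereas $G_n(f,a)$ always is.
\end{proof}

\begin{corollary}
Let $f\in K[x]$ have prime degree $d$. There is a finite exact system of types unless $f$ is of Chebyshev type or has a unique finite critical point that is periodic. In those two cases there is none.
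\end{corollary}

\begin{proof}
If $f$ has a unique finite critical point, which is periodic, then $f$ is resonant. Conversely, let $f^n(x)=g(h(x)^r)$, with $h(p)=0$ and $p$ periodic. Then $\deg h=d^j$ and $r=d^i$ with $i\geq1$. A system of blocks is determined by its block size, so $h$ and $h(x)^r$ agree with $f^j$ and $f^{i+j}$ up to affine maps on the left. Hence $f^i$, and with it $f$, is totally ramified at the periodic point $f^j(p)$. Now apply Theorem~\ref{thm:3}(ii) and Proposition~\ref{prop:exact}.
\end{proof}

In particular, for $x^2$, $x^2-1$ and $x^2-2$, every model with finitely many types fails at all large levels, for every admissible base point.

\begin{example}\label{ex:basilica}
Let $f(x)=x^2-1$ and $K=\Q$. Then $G$ is the closure of the Basilica group, whose commutator subgroup contains a copy of itself on each half of the tree \cite{GZ}. So $\gamma_2(G)\leq R_\infty$, and $kE_f/k(t)$ is an abelian pro-$2$ extension unramified outside $\{0,-1,\infty\}$. By the last paragraph of the proof of Theorem~\ref{thm:3}, we may take $D=0$. Thus
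$$E_0=\Q\bigl(\mu_{2^\infty},\,t^{1/2^\infty},\,(t+1)^{1/2^\infty}\bigr)$$
is exact. It is the field of Example~\ref{ex:JB}, with square roots replaced by all $2$-power roots. By the main theorem of \cite{ABCCF}, $G_n(f,a)=A_n$ for all $n$ when $[\Q(\sqrt{-a},\sqrt{1+a},\mu_8):\Q]=16$. For such $a$, the model with types $E_0$ therefore gives the true densities at every level.
\end{example}

\section{Final remarks}\label{sec:final}

Our proof gives no explicit bound for the depth $D$ in Theorem~\ref{thm:3}(i). We also do not know whether $G/R_\infty$ is virtually abelian for every rational map, since the argument for polynomials depends on the full cycle at infinity.

The thin set in Theorem~\ref{thm:2}(i) is allowed to depend on $n$. Finally, our results concern the distribution over primes at a fixed level, as in \cite{Goksel}. They do not address the conjectures of \cite{JB,GXB} in which the finite field is fixed and the level tends to infinity.

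\end{document}
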